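\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\T}{{\mathbf T}^m}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\szego}{Szeg\H{o} }
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

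\title[The Szeg\H{o} multiplier of a toric variety]
{The Szeg\H{o} multiplier of a toric variety by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman, Tate and Zelditch wrote the \szego kernel of a smooth projective
toric variety as a Fourier multiplier $\mcal$ applied to a power of the
pulled back Fubini--Study kernel, and showed by microlocal analysis that
$\mcal$ is a Toeplitz operator. We give a short proof based on the
one-variable Cauchy formula and integration by parts. It produces the symbol
of $\mcal$ by an explicit recursion and uses no Bergman kernel asymptotics,
stationary phase, $\dbar$-estimates or Toeplitz calculus. The oscillatory
integral formula for the torus characters follows.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective toric variety carries two natural kernels in each degree
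$N$. The \szego kernel is the one needed in analysis, but its coefficients are
integrals that can rarely be evaluated. The kernel inherited from projective
space is the $N$-th power of an explicit function. The main theorem of
Shiffman, Tate and Zelditch \cite{STZ} says that a Fourier multiplier converts
the second kernel into the first, and that this multiplier is a Toeplitz
operator. The aim of this article is an elementary proof of that theorem.

Let $P\subset\R^m$ be a Delzant lattice polytope containing $d+1$ lattice
points $\be$, and fix constants $c_\be\in\C^*$. The toric variety
$M=M_P\subset\CP^d$ is the closure of the image of
$$(\C^*)^m\longrightarrow\CP^d,\qquad z\mapsto[c_\be z^\be]_{\be\in P\cap\Z^m}.$$
We give $M$ and $L=\mathcal O(1)|_M$ the Fubini--Study metrics. The unit circle
bundle $X\subset L^{-1}$ has a lifted embedding $\iota:X\to S^{2d+1}$, and
$H^0(M,L^N)$ is identified with a space $\hcal^2_N(X)$ of functions on $X$.
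The two kernels are the kernel $\Pi_N(x,y)$ of the orthogonal projection onto
$\hcal^2_N(X)$, and
\begin{equation}\label{K}
K_N(x,y)=\langle\iota(x),\overline{\iota(y)}\rangle^N
=\Big(\sum_j\iota_j(x)\overline{\iota_j(y)}\Big)^N .
\end{equation}

The space $\hcal^2_N(X)$ has a basis of monomials $\wh\chi_{N,\al}$,
$\al\in NP\cap\Z^m$. The partition function and the norming function are
$$\pcal_N(\al)=\sum_{\substack{\be_1+\dots+\be_N=\al\\ \be_j\in P\cap\Z^m}}
|c_{\be_1}\cdots c_{\be_N}|^2,\qquad
\qcal_N(\al)=\int_X|\wh\chi_{N,\al}|^2\,dV .$$
When all $c_\be=1$, the first counts lattice paths. The multiplier of
\cite{STZ} is
\begin{equation}\label{FM}
\mcal\,\wh\chi_{N,\al}=\frac{1}{\pcal_N(\al)\qcal_N(\al)}\,\wh\chi_{N,\al}.
\end{equation}
This makes sense in degree $N$ exactly when
\begin{equation}\label{dec}
\pcal_N(\al)>0\quad\text{for all }\al\in NP\cap\Z^m .
\end{equation}
Should some $\pcal_N(\al)$ vanish, we put $\mcal\wh\chi_{N,\al}=0$. We write
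$\Pi=\sum_N\Pi_N$.

\begin{theo}\label{M}
Condition \eqref{dec} holds for all but finitely many $N$, and for every $N$
for which it holds,
\begin{equation}\label{exact}
\Pi_N(x,y)=\mcal\cdot\langle\iota(x),\overline{\iota(y)}\rangle^N .
\end{equation}
Furthermore, $\Pi\mcal\Pi$ is a Toeplitz operator of order $m$, with a
torus-invariant symbol whose principal symbol is $1$.
\end{theo}

This is \cite[Theorem~1.1]{STZ}, with the additional information in
\cite[Lemma~5.2]{STZ}. One point in the statement needs comment. In
\cite[\S2.1]{STZ}, condition \eqref{dec} is taken to hold for every $N$, on the
ground that smooth toric varieties are projectively normal. That assertion is
Oda's conjecture \cite{O}. It is known for $m\le3$ (see \cite{CL} for $m=3$),
to our knowledge it is open in general, and we do not prove it. It cannot be
bypassed: if \eqref{dec} fails in degree $N$, then no linear operator $\mcal$
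satisfies \eqref{exact} in that degree (see \S\ref{s-exact}). Thus Theorem
\ref{M} gives the exact formula in every degree in which it is true, and the
Toeplitz property unconditionally.

The exact formula is a comparison of coefficients. The difficulty is in the
Toeplitz property, and for this the torus plays no role.

\begin{theo}\label{inverse}
Let $M\subset\CP^d$ be any compact complex submanifold of dimension $m$. For
large $N$, the operator with kernel $K_N$ is invertible on $\hcal^2_N(X)$. The
inverses form a Toeplitz operator of order $m$ with principal symbol $1$.
\end{theo}

Only the proof of Theorem \ref{inverse} is new. The argument of \cite{STZ}
starts from the Boutet de Monvel--Sj\"ostrand parametrix \cite{BS}, shows that
$K_N$ is a Toeplitz operator, and inverts it in the star product algebra. The
shortest route that we know in the later literature has the same three stages.
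One obtains the expansion of $\Pi_N$ by the method of Berman, Berndtsson and
Sj\"ostrand \cite{BBS}, recognizes $K_N$ as a Toeplitz operator from its kernel
as in Charles \cite{Ch} or Ma and Marinescu \cite{MM}, and inverts by the
product formula. Up to a constant, $K_N$ is restriction from $\CP^d$ to $M$
composed with its adjoint. Operators of that kind were shown to be Toeplitz by
Engli\v{s} and Eschmeier \cite{EE}, using Fourier integral operators, and by
Finski \cite{Fi}, using Bergman kernel expansions.

We avoid all three stages by constructing the symbol of the inverse directly.
We look for a function $\sigma_N$ on $M$ such that
$$s(x)=\int_XK_N(x,y)\,\sigma_N(y)\,s(y)\,dV(y)+O(N^{-\infty})\|s\|_\infty,
\qquad s\in\hcal^2_N(X).$$
Cauchy's formula gives such an identity locally, with an amplitude depending on
both $x$ and $y$. Setting $x=y$ in the amplitude leaves an error which, after
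one integration by parts, is $1/N$ times an integral of the same form.
Repeating this step gives $\sigma_N$.

The closest earlier argument is \cite[\S2]{BBS}, and we borrow two things from
it. The first is the local reproducing formula, our Lemma \ref{cauchy}, with
Kuranishi's division of the phase; it has its roots in \cite{Sj,BA}. We prove
it by the familiar one-variable-at-a-time induction of residue theory in place
of a deformation of contours. The second is the use of Stokes' theorem to trade
a factor vanishing on the diagonal for $1/N$. The difference lies in the form
to which the amplitude is reduced. In \cite{BBS} it is made holomorphic in
$(x,\bar y)$ by means of a change of variables and a differential operator of
infinite order, and the resulting local kernel is compared with $\Pi_N$ by
H\"ormander's estimate. Here it is made a function of $y$ alone, so it is
already a Toeplitz symbol. Since $K_N$ is globally holomorphic, no
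$\dbar$-equation has to be solved.

The character formula of \cite{STZ} is an immediate consequence; it is
Proposition \ref{characters} below.

\section{Background on circle bundles and toric varieties}

\subsection{The circle bundle}
Let $M\subset\CP^d$ be a compact complex submanifold of dimension $m$. Let
$\omega$ be the restriction of
$\frac{i}{2\pi}\partial\dbar\log\|\zeta\|^2$ to $M$, and put
$dV=\omega^m/m!$. We use $\iota$ to identify $X$ with the set of unit vectors
in $\C^{d+1}$ lying over $M$, and write $\pi:X\to M$ for the projection.
Functions on $M$ are also regarded as functions on $X$. The circle-invariant
measure on $X$ that pushes forward to $dV$ is again denoted by $dV$.

An element of $H^0(M,L^N)$ is a holomorphic function, homogeneous of degree
$N$, on the punctured cone $\C^*\cdot X$. The restrictions of these functions
to $X$ form the finite-dimensional space $\hcal^2_N(X)\subset\lcal^2(X)$. The
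kernel \eqref{K} is Hermitian and lies in $\hcal^2_N(X)$ as a function of $x$.
Hence the operator that it defines satisfies $K_N=\Pi_NK_N\Pi_N$.

\subsection{Monomials}\label{s-mon}
We use the following standard facts about a Delzant polytope $P$
\cite[\S3.4]{Fu}. The variety $M_P$ is smooth and contains $(\C^*)^m$ as a
dense open set. For $\al\in NP\cap\Z^m$, the function
$$\wh\chi_{N,\al}\big(\lambda\,(c_\be z^\be)_\be\big)=\lambda^Nz^\al,
\qquad\lambda\in\C^*,\ z\in(\C^*)^m,$$
extends holomorphically to the punctured cone, and these functions form a basis
of $\hcal^2_N(X)$.

By definition, the coordinates of $x\in X$ are
$x_\be=c_\be\wh\chi_{1,\be}(x)$, and multiplying monomials adds their indices.
The real torus $\T$ acts on $X$ by $t\cdot x=(t^\be x_\be)_\be$, preserving
$dV$ and $K_N$. Since $\wh\chi_{N,\al}(t\cdot x)=t^\al\wh\chi_{N,\al}(x)$, the
monomials are mutually orthogonal.

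\subsection{Fourier multipliers and Toeplitz operators}
As in \cite{STZ}, a {\it Fourier multiplier\/} on $\bigoplus_N\hcal^2_N(X)$ is
an operator having the monomials as eigenfunctions. Equivalently, it is a
function of the generators of the torus and circle actions.

A {\it symbol of order $m$\/} is a sequence $\sigma_N\in\ccal^\infty(M)$ for
which there are $a_j\in\ccal^\infty(M)$ with
$$\Big\|\sigma_N-\sum_{j<n}N^{m-j}a_j\Big\|_{\ccal^k}=O(N^{m-n})
\qquad\text{for all }n,k.$$
Its {\it principal symbol\/} is $a_0$. By Borel's lemma, every sequence $(a_j)$
arises from some symbol.

\begin{defin}
A sequence of operators $A_N$ on $\hcal^2_N(X)$ is a {\it Toeplitz operator\/}
with symbol $\sigma_N$ if $A_N=\Pi_N\sigma_N\Pi_N+R_N$, where the kernel of
$R_N$ is $O(N^{-\infty})$ in $\ccal^k(X\times X)$ for every $k$.
\end{defin}

Then $\sum_NR_N$ has a smooth kernel, so that $\bigoplus_NA_N$ equals
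$\Pi\,\sigma(z,D_\theta)\,\Pi$ modulo a smoothing operator. This is the meaning
of the term in \cite[\S5.2]{STZ}. Changing finitely many $A_N$ does not affect
the property.

\section{The pulled back kernel and its inverse}

In this section $M\subset\CP^d$ is any compact complex submanifold. Theorem
\ref{inverse} will follow from a reproducing formula.

\begin{prop}\label{repro}
There is a symbol $\sigma_N$ of order $m$, with principal symbol $1$, such that
$$\|K_N(\sigma_Ns)-s\|_\infty=O(N^{-\infty})\,\|s\|_\infty$$
uniformly for $s\in\hcal^2_N(X)$.
\end{prop}

We set up the notation for two lemmas, from which the proposition is proved in
\S\ref{s-proof}.

\subsection{The integrand}
Let $s\in\hcal^2_N(X)$ with $\|s\|_\infty\le1$, let $x\in X$, and put
$z=\pi(x)$. The product
$$G(w)=K_N(x,y)\,s(y),\qquad w=\pi(y),$$
is a well-defined smooth function on $M$, and $K_N(fs)(x)=\int_MfG\,dV$ for
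$f\in\ccal^\infty(M)$. By the Cauchy--Schwarz inequality, $|K_1(x,y)|<1$ unless
$w=z$. Hence
\begin{equation}\label{decay}
G(z)=s(x),\qquad|G|\le1,\qquad
|G(w)|\le e^{-\delta N}\ \text{ if }\dist(z,w)\ge\varepsilon,
\end{equation}
where $\delta>0$ depends only on $\varepsilon>0$.

Take a coordinate ball $B$ centered at a given point of $M$, with a holomorphic
lift $Z:B\to\C^{d+1}\setminus\{0\}$, and put
$$k(z,w)=\frac{\langle Z(z),\overline{Z(w)}\rangle}{\|Z(w)\|^2}.$$
As $k(w,w)=1$, we may shrink $B$ so that $\operatorname{Re}k>0$ on $B\times B$.
If $z\in B$ and $x=\lambda Z(z)$, then homogeneity gives
\begin{equation}\label{local}
G(w)=\lambda^N\,k(z,w)^N\,s(Z(w)),
\end{equation}
and the last factor is holomorphic in $w$.

Let $\acal$ be the algebra of smooth functions $a(z,w)$ on $B\times B$ that are
holomorphic in $z$. For $a\in\acal$ we have
\begin{equation}\label{divide}
a(z,w)=a(w,w)+\sum_{j=1}^m(z_j-w_j)\,D_ja(z,w),
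\end{equation}
where
$$D_ja(z,w)=\int_0^1\frac{\partial a}{\partial z_j}\big(w+t(z-w),w\big)\,dt
\ \in\acal .$$
Put $q_j=D_j\log k$, so that $\log k=\sum(z_j-w_j)q_j$. From now on $z$ is a
parameter, and all forms, vector fields and integrals are in the variable $w$.
By \eqref{local},
\begin{equation}\label{dbarG}
\dbar G=NG\sum_{j=1}^m(z_j-w_j)\,\dbar q_j .
\end{equation}

Define $\dbar$-closed $(1,1)$-forms $\eta_j$ and a function $J\in\acal$ by
$$\eta_j=\frac1{2\pi i}\,\dbar q_j\wedge dw_j,\qquad
\eta_1\wedge\dots\wedge\eta_m=J\,dV .$$
We have $q_j(w,w)=\frac{\partial}{\partial w_j}\log\|Z(w)\|^2$. Because $q_j$
is holomorphic in $z$, setting $z=w$ commutes with $\dbar$. Therefore
$\sum\eta_j=\omega$ at $z=w$, and since $\eta_j\wedge\eta_j=0$,
$$J(w,w)=1 .$$
Shrink $B$ again so that $J$ has no zeros on $B\times B$. Then
$\dbar q_1,\dots,\dbar q_m$ is a frame for the $(0,1)$-forms. By Cramer's rule,
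the dual frame of $(0,1)$ vector fields $\xi_1,\dots,\xi_m$ has coefficients in
$\acal$, and \eqref{dbarG} becomes
\begin{equation}\label{xiG}
\xi_jG=N(z_j-w_j)\,G .
\end{equation}

Finally, fix $\rho\in\ccal_c^\infty(B)$ equal to $1$ on a smaller concentric
open ball $U$. We write $\equiv$ for equality up to $O(N^{-\infty})$, uniformly
in $s$ and for $z$ in compact subsets of $U$. By \eqref{decay}, $G$ is
exponentially small outside $U$ for such $z$.

\subsection{Cauchy's formula}

\begin{lem}\label{cauchy}
$\displaystyle s(x)\equiv N^m\int_B\rho\,J\,G\,dV$.
\end{lem}

\begin{proof}
For $0\le j\le m$, let $V_j=\{w\in B:w_l=z_l\text{ for }l>j\}$ and
$$I_j=N^j\int_{V_j}\rho\,G\;\eta_1\wedge\dots\wedge\eta_j .$$
Then $I_0=G(z)=s(x)$, and $I_m$ is the right side of the lemma. It suffices to
show that $I_{j-1}\equiv I_j$.

For a smooth compactly supported $(j-1,j-1)$-form $\psi$ on $V_j$,
$$\int_{V_{j-1}}\psi=\int_{V_j}\frac{\dbar\psi\wedge dw_j}{2\pi i\,(z_j-w_j)} .$$
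Indeed, the terms containing a derivative $\partial/\partial\bar w_l$ with
$l<j$ integrate to zero in $w_l$, and what remains is the Cauchy--Pompeiu
formula in $w_j$. We apply this to
$\psi=\rho\,G\,\eta_1\wedge\dots\wedge\eta_{j-1}$. In \eqref{dbarG}, the terms
of index $l>j$ vanish on $V_j$, and a term of index $l<j$ is annihilated by
$\eta_l$. Only the $j$-th term survives, and its factor $z_j-w_j$ cancels the
denominator. Thus
$$I_{j-1}=I_j+N^{j-1}\int_{V_j}G\;
\frac{\dbar\rho\wedge dw_j}{2\pi i\,(z_j-w_j)}
\wedge\eta_1\wedge\dots\wedge\eta_{j-1}.$$
The last integral is exponentially small, since $\dbar\rho=0$ on $U$ and the
integral of $|z_j-w_j|^{-1}$ over $V_j$ is bounded uniformly in $z$.
\end{proof}

\subsection{Freezing the amplitude}
Define $\Lambda:\acal\to\acal$ by
$$\Lambda a=-\sum_{j=1}^m\dv\big((D_ja)\,\xi_j\big).$$
The divergence is taken in $w$ with respect to $dV$, so it preserves holomorphy
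in $z$.

\begin{lem}\label{freeze}
For each $a\in\acal$,
$$\int_B\rho\,a\,G\,dV\equiv\int_B\rho(w)\,a(w,w)\,G(w)\,dV
+\frac1N\int_B\rho\,(\Lambda a)\,G\,dV .$$
\end{lem}

\begin{proof}
By \eqref{divide} and \eqref{xiG},
$$a\,G=a(w,w)\,G+\frac1N\sum_j(D_ja)\,\xi_jG .$$
Multiply by $\rho$ and integrate the last sum by parts. The terms in which a
derivative falls on $\rho$ vanish on $U$, so they are exponentially small.
\end{proof}

\subsection{Proof of Proposition \ref{repro}}\label{s-proof}
Put
\begin{equation}\label{aj}
a_j^U(w)=\rho(w)\,(\Lambda^jJ)(w,w),
\end{equation}
extended by zero to $M$. Note that $a_0^U=1$ on $U$. We start from Lemma
\ref{cauchy}, apply Lemma \ref{freeze} $n$ times, and bound the remainder
$N^{m-n}\int\rho\,(\Lambda^nJ)\,G\,dV$ using $|G|\le1$. This gives, for every
$n$,
\begin{equation}\label{expansion}
s(x)=\sum_{j<n}N^{m-j}\int_Ma_j^U\,G\,dV+O(N^{m-n}),
\end{equation}
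uniformly in $s$ and for $z$ in compact subsets of $U$.

We claim that the coefficients from different charts agree. Let $U'$ come from
a second chart, put $b_j=a_j^U-a_j^{U'}$, and suppose inductively that $b_j=0$
on $U\cap U'$ for all $j<l$. Fix $x$ with $z=\pi(x)\in U\cap U'$, and take
$s=K_N(\cdot,x)$. Then $G=g^N$, where $g(\pi(y))=|K_1(x,y)|^2$. The smooth
function $g$ attains its maximum $1$ at $z$, so
$g\ge1-C\dist(z,\cdot)^2$. Integrating over a ball of radius $N^{-1/2}$ gives
$\int_Mg^N\,dV\ge cN^{-m}$ with $c>0$. By \eqref{decay}, the probability
measures
$$d\nu_N=g^N\,dV\Big/\int_Mg^N\,dV$$
therefore have mass $O(N^{-\infty})$ outside any neighborhood of $z$. Subtract
the two versions of \eqref{expansion} with $n=l+m+1$, and divide by
$N^{m-l}\int_Mg^N\,dV\ge cN^{-l}$. We obtain
$$\sum_{j<n}N^{l-j}\int_Mb_j\,d\nu_N=O(N^{-1}).$$
The terms with $j<l$ are $O(N^{-\infty})$, those with $j>l$ are $O(N^{-1})$,
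and the term with $j=l$ tends to $b_l(z)$. Hence $b_l(z)=0$, which proves the
claim.

So there are functions $a_j\in\ccal^\infty(M)$ equal to $a_j^U$ on each $U$,
with $a_0=1$. As $a_j-a_j^U$ vanishes on $U$, we may replace $a_j^U$ by $a_j$
in \eqref{expansion}. Finitely many compact subsets of the balls $U$ cover $M$,
so the resulting estimate is uniform on $X$. If $\sigma_N$ is a symbol with
coefficients $a_j$, we conclude that
$s(x)=\int_M\sigma_NG\,dV+O(N^{m-n})$ for every $n$. \qed

\subsection{Proof of Theorem \ref{inverse}}\label{s-inverse}
Let $\sigma_N$ be any symbol as in Proposition \ref{repro}. On $\hcal^2_N(X)$,
put $T_N=\Pi_N\sigma_N\Pi_N$ and $E_N=I-K_NT_N$, so that
$E_Ns=s-K_N(\sigma_Ns)$. For large $N$, the proposition and the bound
$|K_N(x,y)|\le1$ give
$$\|s\|_\infty\le2\,\|K_N(\sigma_Ns)\|_\infty\le CN^m\|s\|_{\lcal^2}.$$
A second use of the proposition now shows that $\|E_N\|=O(N^{-\infty})$ in the
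$\lcal^2$ operator norm. Hence $K_N$ is invertible on $\hcal^2_N(X)$ for large
$N$, and $K_N^{-1}=T_N(I-E_N)^{-1}$ has norm $O(N^m)$. Consequently
$$R_N:=K_N^{-1}-T_N=K_N^{-1}E_N$$
has norm $O(N^{-\infty})$.

To estimate its kernel, write $R_N=K_NS_NK_N$, where
$S_N=K_N^{-1}R_NK_N^{-1}$ also has norm $O(N^{-\infty})$. Then
$$R_N(x,y)=\big(S_NK_N(\cdot,y),\,K_N(\cdot,x)\big)_{\lcal^2(X)} .$$
The derivatives of order $k$ of the kernel \eqref{K} are $O(N^k)$, so all
derivatives of $R_N(x,y)$ are $O(N^{-\infty})$. \qed

\begin{rem}
For $M=\CP^1$ and $Z(w)=(1,w)$, one finds
$$J=\frac{1+|w|^2}{1+z\bar w},\qquad
\xi_1=(1+z\bar w)(1+|w|^2)\frac{\partial}{\partial\bar w},\qquad
\Lambda J=1,\qquad\Lambda^2J=0 .$$
Thus \eqref{aj} gives $\sigma_N=N+1$, in agreement with the classical identity
$\Pi_N=(N+1)K_N$.
\end{rem}

\section{The multiplier of a toric variety}

We return to $M=M_P$. Sums over $\al$ run over $NP\cap\Z^m$.

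\subsection{Proof of Theorem \ref{M}: the exact formula}\label{s-exact}
This step is the same as in \cite[\S5.1]{STZ}. Expanding the power in
\eqref{K} and using \S\ref{s-mon}, we have
\begin{equation}\label{two}
\begin{split}
K_N(x,y)&=\sum_\al\pcal_N(\al)\,
\wh\chi_{N,\al}(x)\,\overline{\wh\chi_{N,\al}(y)},\\
\Pi_N(x,y)&=\sum_\al\frac1{\qcal_N(\al)}\,
\wh\chi_{N,\al}(x)\,\overline{\wh\chi_{N,\al}(y)} .
\end{split}
\end{equation}
If \eqref{dec} holds, then applying \eqref{FM} in the variable $x$ turns the
first sum into the second. This is \eqref{exact}.

If instead $\pcal_N(\al)=0$ for some $\al$, then $K_N\wh\chi_{N,\al}=0$ while
$\Pi_N\wh\chi_{N,\al}\ne0$. In that case $\Pi_N$ cannot be obtained by composing
$K_N$ with any linear operator.

\subsection{Proof of Theorem \ref{M}: the Toeplitz property}
By \eqref{two},
$$K_N\wh\chi_{N,\al}=\pcal_N(\al)\qcal_N(\al)\,\wh\chi_{N,\al}.$$
So \eqref{dec} says that $K_N$ is invertible on $\hcal^2_N(X)$, and then
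$\mcal=K_N^{-1}$ on that space. By Theorem \ref{inverse}, this is the case for
all large $N$, and $\Pi\mcal\Pi$ is a Toeplitz operator of order $m$ with
principal symbol $1$.

The torus commutes with $K_N$ and preserves sup norms. Proposition \ref{repro}
therefore holds, with the same constants, for each translate of $\sigma_N$, and
hence for the average of $\sigma_N$ over $\T$. Using this average in
\S\ref{s-inverse} gives an invariant symbol. \qed

\subsection{Characters of the torus action}
Let $\chi_{NP}(t)=\sum_\al t^\al$ be the character of $\T$ on $H^0(M,L^N)$. We
recover the formula of \cite[Proposition~5.3]{STZ} in the following form.

\begin{prop}\label{characters}
If $\sigma_N$ is the symbol of $\mcal$, then
$$\chi_{NP}(t)=\int_X\sigma_N(x)
\Big(\sum_{\be\in P\cap\Z^m}|x_\be|^2\,t^\be\Big)^N dV(x)+O(N^{-\infty})$$
in $\ccal^k(\T)$, for every $k$.
\end{prop}

\begin{proof}
The integrand is $\sigma_N(x)K_N(t\cdot x,x)$. By \eqref{two}, the coefficient
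of $t^\al$ in the integral is
$$\pcal_N(\al)\int_X\sigma_N|\wh\chi_{N,\al}|^2\,dV .$$
This is the diagonal entry of $K_NT_N=I-E_N$ at the normalized monomial, so it
equals $1+O(N^{-\infty})$ uniformly in $\al$. There are $O(N^m)$ terms, and each
derivative in $t$ contributes a factor $O(N)$.
\end{proof}

\end{document}
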